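# Volume-Law Entanglement from Arbitrarily Rare Interactions in Majorana Loop Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian measurement-only Majorana circuits are loop models. It has been proposed that this description survives non-Gaussian measurements, with broken worldline orientability producing a Goldstone phase of $\log^2$ entanglement. We prove that this classification does not hold in general. We take a large but fixed number $m$ of Majorana chains at the percolation critical point and insert interacting operations at rate $\varepsilon$. For every $\varepsilon>0$, the mean entropy of an interval of length $\ell$ equals $m(\ln\ell+\ell/\xi)$ up to constant factors, where $\xi$ is the percolation correlation length at distance $\varepsilon$ from threshold. The critical logarithm thus turns directly into a volume law, whether or not the interactions preserve orientability. We also prove exponentially slow purification and locate the phase boundaries for $m\to\infty$.

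## I. Introduction

Measurements that fail to commute can generate entanglement as well as remove it. Monitored circuits therefore have distinct entanglement phases [1], even when they contain no unitary gates [2]. For Gaussian Majorana measurements, the phases can be read off from a classical ensemble of worldlines [3]. Nearest-neighbor parity checks give percolation. Worldline crossings give the completely packed loop model with crossings (CPLC), whose Goldstone phase is predicted to have entropy $\sim\log^2\ell$ [3,4].

Klocke and Buchhold [5] identified orientability as the symmetry separating these cases and extended it to non-Gaussian circuits, where it becomes time-reversal symmetry. From scaling arguments and simulations, they concluded that orientable circuits behave as coupled Potts models and non-orientable ones as an emergent CPLC. Volume laws appear in their examples only when non-Gaussian measurements are frequent.

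Other work suggests that interactions matter more. Replica field theories of interacting monitored fermions predict volume laws [6]. So do simulations of doped matchgate circuits [7] and of symmetric circuits with a percolation point [8]. None of these is a proof. At infinite local dimension the entropy reduces to a minimal cut [1,9], whose cost per length near the percolation threshold scales as $1/\xi$ [10]. For generic circuits, however, finite local dimension is argued to be a relevant perturbation of that limit [9].

Here we control a family of non-Gaussian circuits at fixed, finite local dimension, all the way to a Gaussian critical point. The family has $m$ Majorana flavors and contains the CPLC at $m=1$. For sufficiently large $m$ we prove:

(i) Every nonzero interaction rate produces a volume law, with matching upper and lower bounds at all length scales.

(ii) Purification takes a time exponential in the system size.

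(iii) An area law holds once either elementary Gaussian operation percolates. As $m\to\infty$, this fixes the phase boundary.

The required $m$ does not grow as the interaction rate tends to zero. Our method is a Peierls argument built on the domain-wall picture of entanglement [11] and on the relation between Majorana circuits and the toric code [12].

Section II defines the circuits and their operator histories. Section III states and proves the theorem, and Sec. IV discusses its scope. The percolation estimates are in Appendix A.

## II. From Majorana circuits to operator histories

### A. Bricks and their measurement-only realization

Consider an open chain of $2L$ sites, each carrying Majoranas $\gamma_j^a$ with $a=1,\dots,m$. Layer $t=1,\dots,T$ contains a brick $e=(j,t)$ on each bond $(j,j+1)$ with $j+t$ even. The brick acts through the commuting parities $P_a=i\gamma_j^a\gamma_{j+1}^a$.

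Let $F=\mathbb F_2^m$. Up to a phase, a Majorana monomial is given by one label $x_j\in F$ per site. It anticommutes with $P_a$ exactly when $u_a=1$, where $u=x_j+x_{j+1}$. Multiplying it by $P^w=\prod_aP_a^{w_a}$ adds $w$ to both labels.

A brick is specified by a subspace $K\subset F$ and a symmetric binary matrix $Q$. It first measures $P^z$ for all $z\in K$. It then applies the swap $e^{i\pi P_a/4}$ whenever $Q_{aa}=1$, and the interaction
$$G_{ab}=\tfrac12(1+P_a+P_b-P_aP_b)$$
whenever $Q_{ab}=1$ with $a<b$.

A stabilizer survives the measurements if $u\in K^\perp$. It may then be multiplied by any measured operator, and the gates multiply it by $P^{Qu}$. The allowed updates $y=(u,w)$ therefore form the subspace
$$\Lambda=\{(u,w):u\in K^\perp,\ w\in Qu+K\}.\tag{1}$$
The form $\omega(y,y')=u\cdot w'+w\cdot u'$ vanishes on $\Lambda$.

Both gates can be performed by measurements alone, in the manner of Ref. [13]. Take ancilla Majoranas with $X=i\beta_1\beta_2$, $Z=i\beta_2\beta_3$ and $Y=i\beta_1\beta_3$.

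- Measuring $X,\ ZP_a,\ Y$ in sequence gives the swap.
- Measuring $X,\ ZP_a,\ XP_b,\ Z$ in sequence gives $G_{ab}$.

To check this, fix the eigenvalues of $P_a,P_b$ and multiply the overlaps of successive ancilla states. The outcomes contribute only factors of $P_a$ and $P_b$, which change stabilizer signs. Of all these operators, only $Y$ violates orientability in the sense of Ref. [5].

### B. Histories and entanglement

Draw brick $(j,t)$ at the point $(j,t)$. The points with $j+t$ odd are the plaquettes of the brickwall. We call them *vertices* for even $j$ and *faces* for odd $j$. They form a square lattice and its dual, and each brick is an edge of both.

A *history* $\phi$ assigns an element of $F$ to each plaquette and is constant along each side of the chain. Every worldline segment separates a vertex from a face. Its label is the sum of their values. At a brick $e$, the update $y_e=(u,w)$ is given by
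$$u=\phi_{\rm left}+\phi_{\rm right},\qquad w=\phi_{\rm below}+\phi_{\rm above}.$$
Conversely, every sequence of updates defines a history through the partial sums $\sum_{i\le j}x_i$.

A stabilizer state, pure or mixed, defines a self-orthogonal subspace $\Sigma\subset F^{2L}$ [14]. By Eq. (1), the final stabilizers are the final labels $x(T)$ of those histories that have $x(0)\in\Sigma_0$ and $y_e\in\Lambda_e$ at every brick. Here $\Sigma_0$ describes the initial state.

Let $I$ be an interval of even length, and let $\Sigma_I$ be the space of final stabilizers supported in $I$. All Rényi entropies of $I$, in bits, equal [14]
$$S_I=\tfrac12m|I|-\dim\Sigma_I.\tag{2}$$

For two histories, the sum of $x\cdot x'$ over the four legs of a brick is $\omega(y_e,y'_e)$. Internal legs cancel when we sum over bricks, so
$$\sum_e\omega(y_e,y_e')=x(0)\cdot x'(0)+x(T)\cdot x'(T).\tag{3}$$

We will combine this with a dimension count. In a $d$-dimensional space with a nondegenerate symmetric bilinear form, let $W$ be self-orthogonal and orthogonal to a nondegenerate subspace $G$. Since $G^\perp$ is nondegenerate,
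$$\dim W\le\tfrac12(d-\dim G).\tag{4}$$

### C. The random circuit

Each brick independently takes one of four types.

- *Open*, with probability $p_o$: measure all $P_a$ if $j$ is odd, and do nothing if $j$ is even. The only constraint is that the two adjacent vertices have equal $\phi$.
- *Closed*, with probability $p_c$: the opposite choice. The two adjacent faces must have equal $\phi$.
- *Defect*, with probability $g$: an arbitrary prescribed brick, for example a swap of all flavors.
- *Interacting*, with probability $\varepsilon$: an independent random brick obeying

$$\Pr(y\in\Lambda_e)\le 2^{1-m}\quad\text{for every }y\neq0.\tag{5}$$

We call the assignment of types the *pattern*.

Two examples of Eq. (5) have $K=0$. In the *non-orientable* example, each swap and each $G_{ab}$ is applied with probability $1/2$. In the *orientable* example, the swaps are omitted. For $u\ne0$, the vector $Qu$ is uniform in $F$ in the first case and uniform in $u^\perp$ in the second. For $u=0$ it vanishes. Both examples therefore satisfy Eq. (5).

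At $\varepsilon=g=0$, the circuit consists of $m$ copies of the percolation loop model with a common measurement pattern. At $m=1$, the non-orientable example is the CPLC.

## III. Entanglement phases of the interacting circuit

### A. Phase diagram

Let $\pi_4(r)$ be the probability of four alternating arms to distance $r$ in critical bond percolation. Following Kesten [15], define
$$\xi=\min\{r\in\mathbb N:\varepsilon r^2\pi_4(r)\ge1\}.$$
The standard percolation exponent gives $\xi=\varepsilon^{-4/3+o(1)}$. This value is proved for the triangular lattice in Ref. [16], and our argument does not use it.

**Theorem.** *Fix $\eta>0$. There are positive constants $m_0,\ell_0,c,C$, depending only on $\eta$, such that (i) and (ii) hold for all $m\ge m_0$ and all $\varepsilon>0$ with*
$$\min(p_o,p_c)+\varepsilon\ \ge\ \tfrac12+\eta\varepsilon.\tag{6}$$

*(i) Let $I$ have even length $\ell\ge\ell_0$ and lie at distance at least $\ell$ from the ends of the chain. For $T\ge2\ell$ and any initial stabilizer state,*
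$$c\,m\Big(\ln\ell+\frac\ell\xi\Big)\le \mathbb E\,S_I\le C\,m\Big(\ln\ell+\frac\ell\xi\Big).\tag{7}$$

*(ii) Let $L\ge C\xi$ and $T\le e^{cL/\xi}$. A maximally mixed initial state retains entropy at least $cmL/\xi$ with probability at least $1-e^{-cL/\xi}$.*

*(iii) If instead $p_o>1/2$ or $p_c>1/2$, then for every $m$ the mean entropy in the setting of (i) is bounded in $\ell$.*

For $g=0$, Eq. (6) reads $\max(p_o,p_c)\le\frac12-\eta\varepsilon$. This is a fan with its tip at the percolation point. Since $\eta$ is arbitrary, the fan opens up to the boundaries in (iii) as $m\to\infty$.

Now take $p_o=p_c$ and let the defects swap all flavors. At $\varepsilon=0$ this is the self-dual CPLC, which is expected to be in the Goldstone phase for small $g>0$ [4]. The theorem with $\eta=1/4$ gives a volume law as soon as $\varepsilon\ge2g$, however small $g$ is.

### B. A coarse-grained lattice

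Extend the pattern independently to the whole plane. The added edges serve only to define paths.

Superimpose a coarse square lattice of spacing $R$. Write $b^*$ for the dual of a coarse edge $b$, and measure distances in the maximum norm. Appendix A proves the following.

**Lemma.** *Assume Eq. (6), and let $\delta>0$. There are $M$ and $\lambda$, depending only on $\delta$ and $\eta$, and a spacing $R\le\lambda\xi$ with these properties.*

1. *Each coarse edge $b$ is "good" with probability at least $1-\delta$. This event depends only on the pattern within distance $2R$ of $b$.*
2. *A good $b$ carries a path $\Gamma_b$ of open or interacting edges and a dual path $\Gamma_b^*$ of closed or interacting edges. Both are determined by the pattern, and each contains at most $M$ interacting edges.*
3. *The path $\Gamma_b$ stays within $R/10$ of $b$. It joins base points lying within $R/10$ of the two ends of $b$, and good edges that meet share their base point. The same holds for $\Gamma_b^*$ and $b^*$.*

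By planarity, $\Gamma_b$ crosses $\Gamma_b^*$ an odd number of times. It does not meet $\Gamma_{b'}^*$ for $b'\ne b$.

A *corner* is an incident pair $(v,f)$ of a coarse vertex and a coarse face. Two coarse edges $b_1,b_2$ touch both $v$ and $f$. We call the corner good if all six coarse edges touching $v$ or $f$ are good. It then carries a cycle and a dual cycle,
$$\mathcal C=\sum_{b\subset\partial f}\Gamma_b,\qquad \mathcal D=\sum_{b\ni v}\Gamma_b^*\pmod 2.$$
These play the roles of a plaquette and a star of a coarse-grained toric code.

For $a\in F$, let $\phi_{\mathcal C}^a$ equal $a$ on the faces around which $\mathcal C$ winds an odd number of times, and zero elsewhere. Define $\phi_{\mathcal D}^a$ on vertices in the same way.

The update of $\phi_{\mathcal C}^a$ vanishes off $\mathcal C$. It is allowed at open edges, because $\phi_{\mathcal C}^a$ vanishes on vertices. The dual statement holds for $\phi_{\mathcal D}^a$. These *test histories* therefore obey every constraint, except possibly at the interacting edges of their eight paths. There are at most $8M$ such edges.

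### C. The cost of a domain wall

*Colors.* Let $H$ be the part of the plane with $t>T$ that lies directly above $I$. Given a set $A$ of interacting bricks of the circuit, color each good coarse edge by
$$\sigma_A(b)=|\Gamma_b\cap\Gamma_b^*\cap(A\cup H)|\pmod2.$$
Give any other coarse edge color $1$ if its midpoint lies in $H$, and color $0$ otherwise. Whatever $A$ is, edges well inside $H$ have color $1$. Edges well outside both $H$ and the circuit have color $0$.

A corner is *broken* if $\sigma_A(b_1)\ne\sigma_A(b_2)$. A *wall* is a self-avoiding path that alternates between coarse vertices and faces, so that each step is a corner.

We use only corners at distance more than $3R$ from the sides of the chain and from the two vertical rays bounding $H$. If $\Sigma_0\ne0$, we also keep them this far from the initial time. Their test histories then satisfy $x(0)\perp\Sigma_0$.

*A broken corner removes $m$ dimensions.* Restrict histories to the data $\big((y_e)_{e\in A},\,x(T)|_I\big)$. These data lie in a space of dimension $2m|A|+m|I|$, with the nondegenerate form
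$$\langle\phi,\phi'\rangle_A=\sum_{e\in A}\omega(y_e,y'_e)+\sum_{j\in I}x_j(T)\cdot x'_j(T).$$

For the test histories of one corner, the last sum equals $\sum_{e\in H}\omega(y_e,y_e')$. This follows from Eq. (3) applied to the half-plane $t>T$, because their support avoids the rays. Hence
$$\langle\phi^a_{\mathcal C},\phi^{a'}_{\mathcal D}\rangle_A=(a\cdot a')\,[\sigma_A(b_1)+\sigma_A(b_2)],\tag{8}$$
while two test histories of the same kind pair to zero. A broken good corner thus supplies a nondegenerate subspace of dimension $2m$. Corners more than $10R$ apart have disjoint supports, so their subspaces are orthogonal.

Fix the pattern and $k$ good corners that are pairwise more than $10R$ apart. Let $B$ be the set of interacting bricks of the circuit on their paths, so that $|B|\le8Mk$.

Let $A\subset B$ break all $k$ corners. Define $W_A$ as the space of restrictions of the histories that satisfy:

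- $x(0)\in\Sigma_0$, and $x(T)$ is supported in $I$;
- $y_e\in\Lambda_e$ for $e\notin B$;
- $y_e=0$ for $e\in B\setminus A$.

Apply Eq. (3) to two such histories, or to one of them and a test history. Every term outside $A$ and $I$ vanishes. Thus $W_A$ is self-orthogonal and orthogonal to all the test histories. Equations (4) and (8) give
$$\dim W_A\le m|A|+\tfrac12m|I|-mk.\tag{9}$$

*Counting stabilizers.* Call an interacting brick *active* in a history if $y_e\ne0$. Let $\mathcal N$ be the number of stabilizers in $\Sigma_I$ that have a history whose active set breaks all $k$ corners.

Intersecting that active set with $B$ gives a set $A$ as above. The stabilizer is then the final label of an element of $W_A$ with $0\ne y_e\in\Lambda_e$ for every $e\in A$.

The space $W_A$ does not depend on the $\Lambda_e$ with $e\in B$. We can therefore average over these bricks using Eq. (5):
$$\mathbb E[\mathcal N\mid\text{pattern}]\le\sum_{A\subset B}2^{m|A|+m|I|/2-mk}\,2^{(1-m)|A|}\le2^{m|I|/2}\big(3^{8M}2^{-m}\big)^k.\tag{10}$$
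Each corner gains a factor $2^{-m}$, at a combinatorial cost $3^{8M}$ that does not depend on $\varepsilon$.

### D. Volume law and slow purification

*Every active set has a long wall.* For part (i), suppose that $\ell/R$ exceeds a large constant, and let $z$ be the left endpoint of $I$ at time $T$. Take the square of half-width $\ell/4$ around $z$, and remove the $5R$-neighborhood of the ray above $z$.

What remains is U-shaped. Above height $T+R$, its left arm has color $0$ and its right arm has color $1$. By planar duality, a wall of broken corners runs from the inner boundary of the U to its outer boundary. This wall cannot enter the uniformly colored parts, so it starts within $10R$ of $z$.

Keep its first $N=\lfloor c_0\ell/R\rfloor$ steps, where $c_0$ is a small absolute constant. There are at most $n_03^N$ candidate walls, with $n_0$ an absolute constant.

For part (ii), take $I$ to be the whole chain and $\Sigma_0=0$. The color is $0$ well below the circuit and $1$ well above it. A wall of broken corners therefore crosses the middle half of the chain. The same count holds with $N=\lfloor c_0L/R\rfloor$ and $n_0=O(T)$.

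*Summing over walls.* On each candidate wall, fix $k_0\ge N/C_1$ corners that are pairwise more than $10R$ apart. A greedy choice achieves this with an absolute constant $C_1$. By the Lemma, these corners are good independently, each with probability at least $1-6\delta$.

The probability that fewer than half of them are good is at most $(24\delta)^{k_0/2}$. Choose $\delta$ so that this is at most $6^{-N}$, which also fixes $M$ and $\lambda$. Apart from patterns of total probability $n_02^{-N}$, every candidate then has at least $N/(2C_1)$ selected good corners.

For any remaining pattern, every stabilizer in $\Sigma_I$ is counted by Eq. (10) for some candidate wall. By Eq. (2), $|\Sigma_I|=2^{m|I|/2-S_I}$. For large $m$ we obtain
$$\mathbb E[2^{-S_I}\mid\text{pattern}]\le n_03^N\big(3^{8M}2^{-m}\big)^{N/(2C_1)}\le n_0\,2^{-mN/(4C_1)}.$$
The threshold $m_0$ depends only on $M$ and $C_1$, and hence only on $\eta$. Taking also $m_0\ge8C_1$, Markov's inequality yields
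$$\Pr\Big(S_I<\frac{mN}{8C_1}\Big)\le2n_0\,2^{-N}.\tag{11}$$

Since $R\le\lambda\xi$, this proves (ii). It also gives $\mathbb E S_I\ge cm\ell/\xi$ for $\ell\ge C\xi$.

### E. The logarithmic term and the upper bounds

If $\varepsilon>1/4$, then $\xi$ is bounded, and Eq. (7) follows from Eq. (11) and $S_I\le m\ell/2$.

Otherwise, Eq. (6) gives $p_o,p_c\ge\frac12-\varepsilon\ge\frac14$. Rectangles of bounded aspect ratio and size at most $\xi$ then have open crossings with probability bounded below, and likewise closed dual crossings [15].

*Logarithmic lower bound.* Consider disjoint half-annuli around $z$, with geometrically growing radii up to $\min(\ell,\xi)/2$. With probability bounded below, each contains both an open arc and a closed dual arc around $z$.

Setting $\phi=a$ on the faces under the open arc gives an allowed history with $x(0)=0$. The same is true for the vertices under the closed arc. Each arc thus yields a stabilizer whose label is $a$ on all sites between its ends.

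The sum of these two stabilizers, restricted to $I$, equals $a$ on the sites between the right ends of the arcs. There is an odd number of such sites, so these restrictions span a nondegenerate space of dimension $m$. Different half-annuli give disjoint supports, and all these spaces are orthogonal to $\Sigma_I$.

By Eq. (4), each successful half-annulus contributes $m/2$ to the entropy. Hence
$$\mathbb E S_I\ge m\,[\,c\ln\min(\ell,\xi)-C\,].$$
Together with Sec. III D, this proves the lower bound in Eq. (7) for $\ell\ge\ell_0$.

*Upper bounds.* Join the ends of $I$ by a lattice path through the circuit. At an open brick, the path runs between the worldlines. It can pass any other brick by cutting $2m$ worldlines. The usual bound on the Schmidt rank [1] gives $S_I\le m(\tau+1)$, where $\tau$ counts the non-open edges on the path.

In a rectangle, the least $\tau$ over all crossings equals the largest number of edge-disjoint dual crossings of non-open edges in the other direction. Let $q$ be the probability of an open crossing. By the van den Berg–Kesten inequality [17], this number is at least $k$ with probability at most $(1-q)^k$. Its mean is therefore at most $(1-q)/q$.

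From each end of $I$, chain overlapping rectangles of doubling size up to a size of order $\min(\ell,\xi)$. Join the two chains with $O(1+\ell/\xi)$ rectangles of that size. This proves the upper bound in Eq. (7).

If $p_o>1/2$, continue the doubling up to a size of order $\ell$. Now $1-q$ decays exponentially with size [17], so the total mean cost is bounded. For $p_c>1/2$, use dual paths instead. This proves (iii) and completes the proof. ∎

## IV. Conclusion

We have constructed measurement-only Majorana circuits in which arbitrarily rare interactions turn percolation criticality into a volume law. Equation (7) leaves no range of scales for an asymptotic $\log^2\ell$ law. It holds equally for orientable and non-orientable interactions. Orientability alone therefore does not determine the long-distance behavior of non-Gaussian circuits, even next to a Gaussian critical point. The volume-law coefficient vanishes as the inverse percolation correlation length, at finite local dimension.

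The result has two limits. First, we have not estimated $m_0$, and the flavors share their measurement pattern, so the theorem does not decide the fate of the particular circuits simulated in Ref. [5]. Second, Eq. (6) requires interactions to be more frequent than Gaussian defects. Whether a Goldstone phase at fixed $g$ survives interactions with $\varepsilon\ll g$ is not settled here.

## Appendix A: Proof of the Lemma

We use two standard facts about bond percolation on $\mathbb Z^2$ [15]. Here $\pi_4(r,r')$ is the critical four-arm probability of the annulus with radii $r$ and $r'$, and $\asymp$ denotes equality up to constant factors.

**(P1)** For $r\le s\le r'$, one has $\pi_4(r,s)\pi_4(s,r')\asymp\pi_4(r,r')$. Moreover, $\pi_4(r,r')\ge c(r/r')^{2-\alpha}$ for some $\alpha>0$.

**(P2)** At edge density at most $\frac12-\eta\varepsilon$, a given $n\times n$ box meets a path of diameter at least $n$ with probability at most $Ce^{-cn/\xi}$. The constants depend only on $\eta$.

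Equation (6) implies
$$p_o+g\le\tfrac12-\eta\varepsilon,\qquad p_c+g\le\tfrac12-\eta\varepsilon,\qquad g\le\varepsilon.\tag{A1}$$

### 1. Few interacting edges matter

Call interacting and defect edges *undecided*. Let $w(r,r')$ be the probability that some assignment of open and closed to the undecided edges produces four alternating arms across the annulus. We claim that
$$w(r,r')\le C\pi_4(r,r')\qquad\text{for }r'\le c\xi.\tag{A2}$$
This is a four-arm stability estimate of the kind proved in Ref. [18], whose induction we follow.

Since $p_o,p_c\le1/2$, the undecided edges can be resolved independently so as to give a critical configuration $\zeta$. Take dyadic radii. Use induction on $r'$ and, for fixed $r'$, downward induction on $r$. Bounded ratios $r'/r$ are covered by (P1).

Suppose some assignment has four arms across $(r,r')$, but $\zeta$ does not have four arms across $(4r,r'/4)$. Reset the undecided edges of this smaller annulus to their values in $\zeta$, one at a time. Some step destroys the four-arm event. Say it occurs at an edge $e$ whose distance from the center lies in $[s,2s)$, with $s$ dyadic.

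Being pivotal, $e$ has four arms to distance $s/4$. Just before this step, there were also four arms across $(r,s/2)$ and across $(4s,r')$. These three events, and the type of $e$, involve disjoint sets of edges. Therefore
$$w(r,r')\le\pi_4(4r,r'/4)+C\varepsilon\sum_s s^2\,w(r,s/2)\,w(1,s/4)\,w(4s,r').$$

Insert the inductive bound $w\le\kappa\pi_4$ and use (P1). This gives
$$w(r,r')\le\big[C_2+C_3\kappa^3\,\varepsilon r'^2\pi_4(r')\big]\,\pi_4(r,r').$$
Choose $\kappa\ge2C_2$ large enough for the initial cases. By (P1) and the definition of $\xi$, we have $\varepsilon r'^2\pi_4(r')\le C(r'/\xi)^\alpha$. The induction thus closes for $r'\le c\xi$, which proves Eq. (A2).

Now let $n\ge\xi$. Call an interacting edge *essential* if some assignment gives it four arms to distance $n$. Monotonicity of $w$, Eq. (A2) and (P1) give $w(1,n)\le C\pi_4(\xi)$. Any given edge is therefore essential with probability at most
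$$C\varepsilon\pi_4(\xi)\le C'/\xi^2.\tag{A3}$$

### 2. Construction of the paths

Set $R=100n$. Declare $b$ good if the following hold within distance $R$ of $b$:

(a) No path of open or defect edges reaches diameter $n$.

(b) No dual path of closed or defect edges reaches diameter $n$.

(c) There are at most $M$ essential edges.

First choose $n/\xi$ large, using (P2) and Eq. (A1). Then choose $M$ large, using Eq. (A3) and Markov's inequality. This gives property 1 of the Lemma.

Call an edge *usable* if it is open or essential. Assume $b$ is good, and take any rectangle of width $20n$ lying within $10n$ of $b$. We show that it has a usable lengthwise crossing.

Prolong its central strip of width $4n$ by $10n$ at both ends. By (b) and duality, this strip has a lengthwise crossing $\Gamma$ of open or interacting edges. Choose a minimal set $\Pi$ of interacting edges of $\Gamma$ which, together with all open edges, connects the ends of $\Gamma$. By (a), any resulting path stays within distance $n$ of $\Gamma$.

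In the assignment that opens only $\Pi$ among the undecided edges, every edge of $\Pi$ is pivotal for this connection. Those inside the original rectangle are farther than $n$ from both ends, so they are essential. This gives the usable crossing.

In the square of side $20n$ around each end of $b$, pick a horizontal and a vertical usable crossing by a fixed rule. Take a common vertex of the two as the base point. This choice does not depend on $b$.

A usable lengthwise crossing of the rectangle spanned by the two squares meets their transverse crossings. It therefore connects the base points and gives $\Gamma_b$. By (c), this path contains at most $M$ interacting edges.

The same construction on the dual lattice, with (a) and (b) exchanged, gives $\Gamma_b^*$. Properties 2 and 3 follow. ∎

## References

[1] B. Skinner, J. Ruhman, and A. Nahum, Phys. Rev. X **9**, 031009 (2019); Y. Li, X. Chen, and M. P. A. Fisher, Phys. Rev. B **100**, 134306 (2019).

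[2] M. Ippoliti, M. J. Gullans, S. Gopalakrishnan, D. A. Huse, and V. Khemani, Phys. Rev. X **11**, 011030 (2021).

[3] A. Nahum and B. Skinner, Phys. Rev. Research **2**, 023288 (2020); S. Sang *et al.*, PRX Quantum **2**, 030313 (2021).

[4] A. Nahum, P. Serna, A. M. Somoza, and M. Ortuño, Phys. Rev. B **87**, 184204 (2013).

[5] K. Klocke and M. Buchhold, *Majorana Loop Models for Measurement-Only Quantum Circuits*, arXiv:2305.18559.

[6] H. Guo, M. S. Foster, C.-M. Jian, and A. W. W. Ludwig, arXiv:2410.07317; I. Poboiko, P. Pöpperl, I. V. Gornyi, and A. D. Mirlin, Phys. Rev. B **111**, 024204 (2025).

[7] A. Paviglianiti *et al.*, arXiv:2507.12526.

[8] A. Lavasani, Y. Alavirad, and M. Barkeshli, Nat. Phys. **17**, 342 (2021); S. Sang and T. H. Hsieh, Phys. Rev. Research **3**, 023200 (2021).

[9] C.-M. Jian, Y.-Z. You, R. Vasseur, and A. W. W. Ludwig, Phys. Rev. B **101**, 104302 (2020); Y. Bao, S. Choi, and E. Altman, Phys. Rev. B **101**, 104301 (2020).

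[10] J. T. Chayes, L. Chayes, and R. Durrett, J. Stat. Phys. **45**, 933 (1986).

[11] Y. Li and M. P. A. Fisher, Phys. Rev. B **103**, 104306 (2021).

[12] A.-R. Negari, S. Sahu, and T. H. Hsieh, arXiv:2307.02292.

[13] P. Bonderson, M. Freedman, and C. Nayak, Phys. Rev. Lett. **101**, 010501 (2008).

[14] S. Bravyi, B. M. Terhal, and B. Leemhuis, New J. Phys. **12**, 083039 (2010); D. Fattal *et al.*, arXiv:quant-ph/0406168.

[15] H. Kesten, Commun. Math. Phys. **109**, 109 (1987); P. Nolin, Electron. J. Probab. **13**, 1562 (2008).

[16] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).

[17] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).

[18] C. Garban, G. Pete, and O. Schramm, arXiv:1305.5526; J. van den Berg and P. Nolin, arXiv:1810.08181.
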